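# Multi-Server Coded Caching from a Single Time Slot

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $K$ users, each able to cache $M$ out of $N$ files, who are connected to $L$ servers through a network. Shariatpanahi, Motahari and Khalaj proved that a linear network can meet any demands with normalized coding delay $K(1-M/N)/\min(K,L+KM/N)$. We give a short proof of this theorem for all parameters. We describe one time slot, repeat it for every ordering of the users, and define the length of a sub-file to be the number of times it is served to a user. No schedule then has to be designed or verified. The same argument gives the memory-delay trade-off of flexible networks. We also prove that this trade-off is within a factor of 10 of optimal, without assuming that $L$ divides $K$.

## I. Introduction

Caches let a network move part of its traffic to quiet hours, before the users' requests are known. Maddah-Ali and Niesen [1] showed that they also create coding opportunities. If each piece of the library is stored by $t=KM/N$ users, one transmission of a single server can be useful to $t+1$ users with different requests.

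Shariatpanahi, Motahari and Khalaj [2] studied what changes with $L$ servers. For *linear networks*, they showed that $\min(K,t+L)$ users can be served at a time. For *flexible networks*, they found an order-optimal memory-delay trade-off. Their proof for linear networks splits files twice and sends random linear combinations to each set of $t+L$ users. Three lemmas show that the users can decode, and a binomial identity gives the delay.

Later proofs avoid the random combinations. Naderializadeh, Maddah-Ali and Avestimehr [3] deliver one piece to each of $t+L$ users at once, with every unwanted piece either zero-forced or cached. They label the pieces by pairs of ordered lists of users and group them into transmissions by circular permutations. Lampiris and Elia [4] send one multicast message of [1] together with $L-1$ uncoded pieces, and construct a matching between the two kinds of data. Other schedules and array constructions appear in [5]–[8]. There are also economical schemes for special parameters, namely when $L$ divides both $K$ and $t$ [9], and when $L\ge t$ [10].

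The general proofs known to us share one step. They name the pieces of the files, construct a schedule, and check that the schedule delivers every missing piece. In this paper, we remove that step. We use all relabelings of a single time slot, so that all requests are served equally often, and we choose the sub-file length afterwards. The proof for linear networks needs no auxiliary lemma, piece labels, matching or binomial identity. It treats $t+L\le K$ and $t+L>K$ together.

The ingredients are known. The placement is that of [1]. The time slot uses the interference cancellation of [2], [3], with the pattern of sub-files found in [4]. Averaging over a transitive group is the classical way to compute the fractional chromatic number of a vertex-transitive graph [11], and Tian [12] averages complete caching codes over relabelings to make them symmetric. Our contribution is to observe that averaging one time slot already gives the whole theorem, for both network classes. This simplifies the proof but does not improve the delay of linear networks. It also uses long files, which Remark 1 shows how to avoid.

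We write $[K]=\{1,\dots,K\}$ and denote the field with $q=2^m$ elements by $\mathbb F_q$. Its elements are called *symbols*. Vectors are in bold, and $\mathbf a\cdot\mathbf b=\sum_i a_ib_i$.

Section II gives the model, and Section III states the results with an example. Section IV proves the main theorem, on linear networks. Section V treats flexible networks, and Section VI concludes.

## II. Model and Assumptions

We use the model of [2]. Each of $L$ servers holds the files $W_1,\dots,W_N$, of $F$ bits each. There are $K\le N$ users.

In the *placement phase*, each user stores at most $MF$ bits. In the *delivery phase*, user $k$ requests $W_{d_k}$, and the demands become known to all. In each time slot, every server sends one symbol and every user receives one symbol. The *coding delay* $T_C$ is the number of slots needed, under the worst demands, for all users to recover their files. Its minimum over all schemes is $D^*(M)$.

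We consider two classes of networks.

- **Linear Networks.** When the servers send $\mathbf s\in\mathbb F_q^L$, user $k$ receives $\mathbf h_k\cdot\mathbf s$. The vectors $\mathbf h_k\in\mathbb F_q^L$ are fixed and known to the servers and users. They are in *general position* if any $\ell=\min(K,L)$ of them are linearly independent.

- **Flexible Networks.** In each slot, the users may be partitioned arbitrarily into $L$ groups, and group $l$ receives the symbol of server $l$. The partitions do not depend on the contents of the files.

In [2], the vectors $\mathbf h_k$ are independent and uniform, and $q$ is large. General position then holds with high probability. Indeed, a uniform vector lies in the span of $i$ given vectors with probability at most $q^{i-L}$, so general position fails with probability at most
$$
\binom K\ell\sum_{i=0}^{\ell-1}q^{i-L}<\frac{1}{q-1}\binom K\ell .
$$

As in [2], files are long and rounding is ignored. A scheme for files of a fixed length is applied block by block. Leftover symbols are left uncached and sent one at a time, at a cost that is bounded independently of $F$.

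Applying two schemes to complementary fractions of every file achieves the line segment between their $(M,T_C)$ pairs. This is called *memory sharing*. The pair $(N,0)$ is always achievable.

## III. Main Results: Review and Discussion

The main theorem is Theorem 4 of [2].

**Theorem 1.** *In a linear network in general position,*
$$
D^*(M)\le \frac{K(1-M/N)}{\min(K,\,L+KM/N)}\,\frac Fm
$$
*whenever $KM/N\in\{0,1,\dots,K\}$. For other values of $M$, the piecewise-linear curve through these points is an upper bound.*

*Proof.* See Section IV. ∎

**Example 1** ($L=2$, $K=N=4$, $M=1$). Let users $1,2,3,4$ request the files $A,B,C,D$. Each file has four sub-files, and user $k$ stores $A_k,B_k,C_k,D_k$. Take symbols $w_1,w_2,w_3$ from $A_2,B_1,C_1$, respectively, and send
$$
\mathbf s=(w_1+w_2)\,\mathbf h_3^\perp+w_3\,\mathbf h_2^\perp ,
$$
where $\mathbf h_k^\perp$ is a nonzero vector orthogonal to $\mathbf h_k$. User 3 hears only $w_3$. User 2 hears $w_1+w_2$ and has stored $w_1$. User 1 has stored $w_2$ and $w_3$. Each of the three therefore obtains its symbol.

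Now repeat this slot under all 24 relabelings of the users. By symmetry, the 72 delivered symbols are spread evenly over the 12 missing sub-files. We therefore give each sub-file 6 symbols. Files of 24 symbols are then delivered in 24 slots, as Theorem 1 asserts.

Changing the slot gives Theorem 2 of [2]. That theorem is stated for $p_l\ge2$, and we also allow $p_l=1$.

**Theorem 2.** *Let $p_1,\dots,p_L$ be positive integers with sum $g\le K$, and put $a_l=p_l/(K-p_l+1)$. A flexible network achieves*
$$
M=\frac NK\,\frac{\sum_l(p_l-1)a_l}{\sum_l a_l},\qquad
T_C=\frac{1}{\sum_l a_l}\,\frac Fm=\frac{K(1-M/N)}{g}\,\frac Fm , \tag{1}
$$
*as well as the line segments between such pairs.*

*Proof.* See Section V. ∎

The last result contains Theorem 3 and Corollary 1 of [2]. The former assumes that $L$ divides $K$, and its proof quotes the factor 12 of [1]. We give a direct argument. We have not optimized the constant, and sharper converse bounds are known for a single server [13].

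**Theorem 3.** *Consider a flexible network with $L\le K$. For every $M\in[0,N]$, memory sharing among the pairs (1) and $(N,0)$ achieves a delay of at most $10\,D^*(M)$. The pairs with $g=K$, and the segments joining them to $(N,0)$, are exactly optimal.*

*Proof.* See Section V. ∎

## IV. Linear Networks: Details

This section contains the entire proof of Theorem 1. By memory sharing, it suffices to treat integers $t=KM/N<K$. Put $g=\min(K,t+L)$, so that $t<g$.

Take one time slot for each ordering of the users. In that slot, let $S$ be the set of the first $g$ users. For $k\in S$, let $\tau_k\subset S$ be the set of the first $t$ users other than $k$. We say that the slot *serves* the pairs $(k,\tau_k)$, $k\in S$.

Relabeling the users permutes the slots, and it can carry any pair $(k,\tau)$ with $|\tau|=t$ and $k\notin\tau$ to any other. Hence all these pairs are served by the same number $c\ge1$ of slots.

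**Cache Placement Strategy:** Let each file $W_n$ consist of sub-files $W_{n,\tau}$ of $c$ symbols, one for every $t$-subset $\tau$ of $[K]$. The users in $\tau$ store $W_{n,\tau}$. Each user thus stores the fraction $t/K=M/N$ of every file.

**Content Delivery Strategy:** In the $i$-th slot that serves $(k,\tau)$, let $w_k$ be the $i$-th symbol of $W_{d_k,\tau}$. In each slot, the servers send $\mathbf s=\sum_{k\in S}w_k\mathbf u_k$, where
$$
\mathbf h_k\cdot\mathbf u_k=1,\qquad
\mathbf h_j\cdot\mathbf u_k=0\quad\text{for } j\in S\setminus(\tau_k\cup\{k\}).
$$
These are $g-t\le L$ equations for $\mathbf u_k$, so they have a solution by general position.

**Correctness Proof:** User $j\in S$ receives
$$
\mathbf h_j\cdot\mathbf s=w_j+\sum_{k\in S:\ j\in\tau_k}(\mathbf h_j\cdot\mathbf u_k)\,w_k .
$$
It has stored every $w_k$ in the sum, so it obtains $w_j$. By the choice of $c$, each user obtains each of its missing symbols exactly once. The users miss $K(1-M/N)F/m$ symbols in total, and every slot delivers $g$ of them. Therefore
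$$
T_C=\frac{K(1-M/N)}{g}\,\frac Fm ,
$$
which proves Theorem 1. ∎

**Remark 1.** The proof works for any nonempty set of orderings that serves all pairs equally often. For shorter files, keep only the orderings that list a $t$-set $B$ in increasing order, followed by a cyclic shift of the increasing list of the other users. A pair $(k,\tau)$ is then served in two ways.

- If $k\notin B$, then $B=\tau$ and $k$ occupies one of the next $g-t$ places. This gives $g-t$ slots.
- If $k\in B$, then the user in place $t+1$ is some $a\in\tau$, and $B=(\tau\cup\{k\})\setminus\{a\}$. This gives $t$ slots.

Thus $c=g$, and files of $g\binom Kt$ symbols suffice. Cyclic schedules of this kind, and this file size, are known from [4]–[6].

## V. Flexible Networks: Details

We first prove Theorem 2. Again take one slot for each ordering of the users. Cut the first $g$ users into consecutive groups $P_1,\dots,P_L$ of sizes $p_1,\dots,p_L$. The slot serves the pairs $(k,P_l\setminus\{k\})$ for $k\in P_l$ and $l\in[L]$. By relabeling, the number of slots that serve a pair $(k,\tau)$ with $k\notin\tau$ depends only on $j=|\tau|$. Call it $c_j\ge0$.

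**Cache Placement Strategy:** For each proper subset $\tau$ of $[K]$, let $W_n$ have a sub-file $W_{n,\tau}$ of $c_{|\tau|}$ symbols, stored by the users in $\tau$.

**Content Delivery Strategy:** Define $w_k$ as in Section IV. Server $l$ sends $\sum_{k\in P_l}w_k$ to $P_l$. The remaining $K-g$ users are attached to any server and ignore the slot.

**Correctness Proof:** Each user in $P_l$ has stored all terms of the sum except its own, so all missing symbols are delivered. Counting the served pairs with $|\tau|=j$ in two ways gives
$$
(K-j)\binom Kj c_j=K!\sum_{l:\ p_l=j+1}p_l .
$$
The sub-files of $W_n$ with $|\tau|=j$ therefore contain $K!\sum_{l:\,p_l=j+1}a_l$ symbols, and each user stores the fraction $j/K$ of them. Summing over $j$, we get
$$
\frac Fm=K!\sum_l a_l,\qquad \frac MN\,\frac Fm=K!\sum_l\frac{p_l-1}{K}\,a_l .
$$
Since $T_C=K!$ and $\sum_l(K-p_l+1)a_l=g$, this gives (1). Memory sharing completes the proof of Theorem 2. ∎

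For Theorem 3 we use the cut-set bound of [1], [2], whose proof we include.

**Lemma 1.** *For every $s\in[K]$,*
$$
D^*(M)\ge\frac{s}{\min(s,L)}\left(1-\frac{M}{\lfloor N/s\rfloor}\right)\frac Fm .
$$

*Proof.* See Appendix A. ∎

We now prove Theorem 3. Measure delays in units of $F/m$. Put $\mu=M/N$ and $y=\min(K,1/\mu)\ge1$, with $y=K$ when $\mu=0$.

Lemma 1 with $s=1$ gives $D^*\ge1-\mu$. The pairs (1) with $g=K$ and the pair $(N,0)$ lie on this line, which proves the exact optimality statement.

For each $g\in\{L,\dots,K\}$, choose the $p_l$ as equal as possible, and let $\mu_g$ be the resulting value of $M/N$ in (1). Since $K\mu_g$ is a weighted average of the numbers $p_l-1$,
$$
\mu_L=0,\qquad K\mu_g\le\lceil g/L\rceil-1\le (g-1)/L .
$$
Given $\mu$, take the largest $g$ with $\mu_g\le\mu$. If $g=K$, memory sharing with $(N,0)$ is optimal. Otherwise $\mu_g\le\mu<\mu_{g+1}\le g/(KL)$, so $g\ge L\max(1,K\mu)=KL/y$. Memory sharing between the pairs for $g$ and $g+1$ then gives
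$$
T_C\le\frac{K(1-\mu)}{g}\le\frac{(1-\mu)\,y}{L}. \tag{2}
$$

For the lower bound, take $s=\lfloor(y+3)/4\rfloor$ and $b=\lfloor N/s\rfloor$. Then $1\le s\le 4s-3\le y<5s$. In particular, $s\le K$ and $b\ge1$. From $N\le sb+s-1\le(2s-1)b$ and $(4s-3)\mu\le1$, we get
$$
\frac Mb\le(2s-1)\mu\le\frac{1+\mu}{2}.
$$
Lemma 1 and (2) now yield
$$
D^*\ge\frac sL\cdot\frac{1-\mu}{2}\ge\frac{(1-\mu)\,y}{10L}\ge\frac{T_C}{10},
$$
which proves Theorem 3. ∎

## VI. Conclusions

We have derived the achievable delays of linear and flexible networks from one time slot each. In both classes, the slot remains available after the users are relabeled. Using all relabelings, and choosing the sub-file lengths to fit, turns a slot that serves $g$ users into a complete scheme with normalized delay $K(1-M/N)/g$. The network class matters only in the design of that slot.

## Appendix A: Converse Proof

Fix a scheme with delay $T_C$, and let $b=\lfloor N/s\rfloor$. Choose $b$ demand vectors under which users $1,\dots,s$ request $sb$ distinct files in total. These files are determined by the $s$ caches together with what these users receive during the $b$ deliveries.

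In any one slot, they receive $s$ symbols, which are functions of the $L$ transmitted symbols. Their joint observation therefore takes at most $2^{m\min(s,L)}$ values. Comparing numbers of possible values gives
$$
sbF\le sMF+b\,T_C\,m\min(s,L).
$$
Solving for $T_C$ proves Lemma 1. ∎
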